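\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dft}{\operatorname{def}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Quantitative estimates for timelike geodesic flows\\ in weak solutions of the Einstein equations}
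\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider continuous Lorentzian metrics with locally square integrable Christoffel symbols, the usual class for weak solutions of the Einstein equations. The geodesic vector field of such a metric is only in $L^2_{loc}$. We prove that if the Ricci tensor is a Radon measure, in particular in vacuum or under the strong energy condition, then the timelike geodesic flow exists and is unique in the sense of regular Lagrangian flows. It preserves the Liouville measure and obeys a logarithmic stability estimate in terms of the $L^2$ distance between metrics. Bounded solutions of the Vlasov equation are constant along it. No gauge condition, symmetry or bound on the Weyl tensor is assumed. The same results hold for Riemannian metrics.
\end{abstract}

\tableofcontents

\section{Introduction}

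Let $M$ be a smooth manifold of dimension $n\geq2$ with a metric $g$ of signature $(-,+,\dots,+)$. Our subject is the geodesic equation. We write it on $T^*M$ as the Hamiltonian system of $\cH(x,p)=\frac12g^{\alpha\beta}(x)p_\alpha p_\beta$:
\begin{equation}\label{ode}
\dot X^\mu=g^{\mu\nu}(X)P_\nu,\qquad \dot P_\mu=\tfrac12\,\partial_\mu g_{\alpha\beta}(X)\,\dot X^\alpha\dot X^\beta ,
\end{equation}
or briefly $\dot Z=\bb_g(Z)$ with $Z=(X,P)$. Massive particles move in the open set $\cT=\{\cH<0\}$ of timelike covectors. If $g\in C^{1,1}$, then \eqref{ode} has a unique flow, which preserves the Liouville measure $\lambda=dx\,dp$. The functions invariant under this flow are the solutions of the Vlasov equation
\begin{equation}\label{vlasov}
\Div(f\,\bb_g)=0\qquad\text{in }\cT .
\end{equation}

The Einstein equations need much less regularity. If $g$ is continuous with components in $H^1_{loc}$, then the Christoffel symbols are in $L^2_{loc}$, and
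\begin{equation}\label{ric}
\Ric_{\mu\nu}=\partial_\alpha\Gamma^\alpha_{\mu\nu}-\partial_\mu\Gamma^\alpha_{\alpha\nu}
+\Gamma^\alpha_{\alpha\beta}\Gamma^\beta_{\mu\nu}-\Gamma^\alpha_{\mu\beta}\Gamma^\beta_{\alpha\nu}
\end{equation}
defines a tensor distribution \cite{GT,LM}. We call such a $g$ a \emph{weak metric}. This class contains interacting impulsive gravitational waves \cite{LR}, and Christodoulou \cite{Ch} formulated strong cosmic censorship in it. For a weak metric, however, $\bb_g$ is merely an $L^2_{loc}$ vector field. This leaves a basic question.

\medskip
\emph{Does a weak solution of the Einstein equations determine the motion of freely falling particles?}
\medskip

Hartman and Wintner \cite{HW} showed that individual geodesics may branch as soon as $g$ is only $C^{1,\alpha}$ with $\alpha<1$. For Lipschitz metrics, geodesics exist in the sense of Filippov \cite{St}, and uniqueness is known in piecewise smooth situations such as impulsive waves \cite{PSSS}; see the survey \cite{SS}. Reintjes and Temple \cite{RT} solve the geodesic equation for $L^p$ connections, under Lebesgue or Sobolev bounds on the full Riemann tensor. The Einstein equations do not provide such bounds.

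In Riemannian geometry, lower Ricci bounds exclude the branching of minimizing geodesics \cite{De}, and Alexandrov spaces without boundary carry a measure preserving geodesic flow \cite{KLP,BMS}. In Lorentzian geometry the Ricci equation is hyperbolic and does not improve the regularity of $g$. There the related property of non-branching is imposed as a hypothesis \cite{KOSS,CM}.

The natural framework for a rough divergence-free field is the almost everywhere theory of DiPerna and Lions \cite{DL} and Ambrosio \cite{Am}, localized in \cite{ACF}. Applied to \eqref{ode}, it requires $\partial g\in BV$. The extensions in \cite{BBC,Ng} still ask for a full derivative of the vector field, up to singular integrals. For equations $\ddot X=F(X)$, Champagnat and Jabin \cite{CJ} lower the requirement to $F\in H^{3/4}\cap L^\infty$.

The closest earlier result is due to Jabin and Masmoudi \cite{JM}. They construct the flow of a relativistic charge in a finite energy vacuum Maxwell field on Minkowski space, using that particles are slower than waves. Their field equation is linear with constant coefficients. For the Einstein equations the light cones depend on the rough unknown, and there is gauge freedom. We know of no earlier existence or uniqueness theorem for the geodesic flow of general weak vacuum metrics, even Lipschitz ones.

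We say that a weak metric is \emph{admissible} if the components of $\Ric(g)$ are Radon measures. This covers weak vacuum solutions, with or without cosmological constant, and solutions with measure-valued sources. It also covers every weak metric satisfying the strong energy condition, namely $\Ric(V,V)\geq0$ as a distribution for all smooth timelike $V$. Indeed, nonnegative distributions are measures, and the tensors $V\otimes V$ with $V$ in an open set span all symmetric tensors.

We treat Riemannian weak metrics at the same time. For them we put $\cT=\{p\neq0\}$, and a distributional lower Ricci bound implies admissibility.

\begin{maintheorem}
Let $g$ be admissible. For $\lambda$-a.e.\ $z\in\cT$ there are an open interval $I_z\ni0$ and a locally absolutely continuous curve $Z(\cdot,z):I_z\to\cT$, measurable in $z$, with the following properties. Write $Z_s=Z(s,\cdot)$ and $\cT_s=\{z:s\in I_z\}$.
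\begin{enumerate}
\item[(i)] \emph{Existence.} The curve $Z(\cdot,z)$ solves \eqref{ode} with $Z(0,z)=z$, and $\cH$ is constant along it. Near a finite endpoint of $I_z$ it does not remain in a compact subset of $T^*M$.
\item[(ii)] \emph{Liouville theorem.} For each $t$, the map $Z_t:\cT_t\to\cT_{-t}$ is a measure preserving bijection up to null sets. For a.e.\ $z\in\cT_t$ one has $I_{Z_t(z)}=I_z-t$ and $Z_s(Z_t(z))=Z_{s+t}(z)$.
\item[(iii)] \emph{Uniqueness.} Let $Z'$ be a measurable family of solutions of \eqref{ode} in $\cT$ with bounded compression, in the sense of Definition \ref{family}. Then $Z'(s)=Z(s,Z'(0))$ for almost every member of the family.
\item[(iv)] \emph{Stability.} Let $g_j\to g$ locally uniformly, where the $g_j$ are admissible with flows $Z^j$. Assume that either
\begin{enumerate}
\item[(a)] $\partial g_j\to\partial g$ in $L^2_{loc}$, or
\item[(b)] $\partial g_j$ is bounded in $L^2_{loc}$ and $\Ric(g_j)$ has locally bounded mass.
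\end{enumerate}
If $S>0$ and $E\subset\cT_S$ has finite measure, then $\sup_{0\le s\le S}\dist(Z^j_s,Z_s)\to0$ in measure on $E$. The distance is taken to be $+\infty$ where $Z^j_s$ is undefined.
\end{enumerate}
\end{maintheorem}

By (a), the classical geodesic flows of all smoothings of $g$ in $C^0\cap H^1$ have the same limit. Case (b) includes high-frequency limits of vacuum spacetimes in the sense of Burnett \cite{Bu}. On a closed Riemannian manifold the level sets of $\cH$ are compact, so $I_z=\R$ and $(Z_s)$ is a measure preserving group.

The Main Theorem is deduced from the quantitative Theorem \ref{quant} in Section 4. That theorem gives, as long as both curves stay in a coordinate box,
\begin{equation}\label{rate}
\lambda\Big(\Big\{\sup_{0\le s\le T}|Z^1_s-Z^2_s|>\varepsilon^{1/18}\Big\}\Big)\leq\frac{C}{|\log\varepsilon|^{1/2}}
\qquad\text{if }\|g_1-g_2\|_{L^2}\leq\varepsilon<\tfrac14 .
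\end{equation}
Here $C$ depends on the metrics only through the box, $\|\partial g_i\|_{L^2}$ and the mass of $\Ric(g_i)$. For equation \eqref{vlasov} we obtain the following.

\begin{proposition}\label{vlasovprop}
Let $g$ be admissible and $f\in L^\infty_{loc}(\cT)$. Then $f$ solves \eqref{vlasov} in distributions if and only if $f\circ Z_s=f$ a.e.\ on $\cT_s$ for every $s$. In particular, if $f$ is a solution, so is $\beta(f)$ for every continuous $\beta$.
\end{proposition}

We now explain the method. Crippa and De Lellis \cite{CDL} compare two flows through the integral of $\log(1+|Z_1-Z_2|/\delta)$. Uniqueness follows if this integral is $o(|\log\delta|)$. For $BV$ fields the direct estimate gives only $O(|\log\delta|)$. Nguyen \cite{Ng} overcame this loss by using the integrand
\begin{equation}\label{nguyen}
\log\Big(1+\frac{|Z_1-Z_2|^2+\gamma\,\langle\eta(Z_1),Z_1-Z_2\rangle^2}{\delta^2}\Big).
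\end{equation}
The direction $\eta$ is adapted to the singularities of the field and is evaluated on the first trajectory only. The term that costs $|\log\delta|$ is then divided by $\gamma^{1/2}$. The term that is multiplied by $\gamma^{1/2}$ is controlled by the condition on the divergence. We take this idea over, with a distance adapted to the gravitational field.

Regard $\theta=(g(x),p)$ as a frozen parameter, and let $u=g^{-1}p$ and $D_u=u\cdot\partial_x$. The principal part of the Ricci tensor satisfies
\[
2\Ric(u,u)\approx-\Box\, g(u,u)+D_u(\dots),
\]
and all gauge terms lie inside $D_u(\dots)$. For timelike $u$, the operator $\Box+2D_u^2/|g(u,u)|$ is elliptic. Inverting it, we split the force in \eqref{ode} as
\[
\tfrac12\partial g(u,u)=D_u\Phi(x,\theta)+G(x,\theta).
\]
The corrector $\Phi$ is $H^1$ in $x$. The remainder $G$ has one derivative in $L^1$ on each dyadic frequency scale, but these bounds are not summable, even in vacuum. Hence $G$ costs $|\log\delta|$, as a $BV$ field does. Our replacement for \eqref{nguyen} is
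\begin{equation}\label{ours}
\log\Big(1+\frac{\gamma|X_1-X_2|^2+|P_1-P_2-\Phi(X_1,\theta_1)+\Phi(X_2,\theta_1)|^2}{\delta^2}\Big).
\end{equation}
As in \eqref{nguyen}, the parameter is read on the first trajectory in both terms. Because of this, the rough quantity $\dot\theta_1$ is multiplied by a difference quotient of an $H^1$ function, and the product is integrable. The integral of \eqref{ours} is bounded by $C(\gamma^{1/2}+\gamma^{-1/2}|\log\delta|)$, and we choose $\gamma\sim|\log\delta|$.

Several ingredients have precedents. Weighting position and momentum differently appears in \cite{BBC}, and with a logarithmic weight in \cite{LP}. Splitting a wave force into a derivative along the particle and a better term goes back to Glassey and Strauss \cite{GS}; see also \cite{BGP}. The structure of $\Ric(u,u)$ was exploited for null $u$ by Klainerman and Rodnianski \cite{KR}.

Null geodesics are not covered, since the ellipticity above fails for them. We also do not exclude that a Lorentzian geodesic ends because its momentum becomes unbounded. Finally, two standard examples, checked in the Appendix, show that the theorem lies outside the $BV$ theory and that exceptional initial data can occur.

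\begin{proposition}\label{examples}
There are weak vacuum metrics for which $\partial g\notin BV_{loc}$ and the Riemann tensor is not a measure. There are admissible $C^{1,1/2}$ metrics with a branching timelike geodesic.
\end{proposition}

\section{Notation and preliminary results}

The following conventions are used throughout.
\begin{itemize}
\item Repeated Greek indices are summed, $h(u,u)=h_{\alpha\beta}u^\alpha u^\beta$, and $D_u=u^\mu\partial_{x^\mu}$. We fix a Borel representative of $\partial g$.
\item Lengths on $M$ and $T^*M$ refer to fixed smooth complete auxiliary metrics. Inside a chart we use Euclidean norms.
\item $kB$ is the concentric dilate of a ball $B$, and $\mathbf M$ is the Hardy--Littlewood maximal operator on $\R^n$.
\item $S_k$ is the Fourier multiplier $\phi(2^{-k}\xi)$, where $\phi\in C_c^\infty(\R^n)$ is real, even and equal to $1$ near $0$. We put $\Delta_0=S_0$ and $\Delta_k=S_k-S_{k-1}$ for $k\geq1$.
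\item $\PP$ is a finite measure, not necessarily a probability, and $\EE$ is the integral with respect to it.
\end{itemize}

\noindent\textbf{2.1} \textit{The Ricci tensor and coordinate boxes.}
For a symmetric matrix field $\mathsf a$ and a symmetric tensor field $h$, set
\[
J^\alpha_{\mu\nu}(\mathsf a,h)=\tfrac12\mathsf a^{\alpha\beta}(\partial_\mu h_{\beta\nu}+\partial_\nu h_{\beta\mu}-\partial_\beta h_{\mu\nu})
-\tfrac12\delta^\alpha_\mu\,\mathsf a^{\beta\sigma}\partial_\nu h_{\beta\sigma},
\qquad (\Div J)_{\mu\nu}=\partial_\alpha J^\alpha_{\mu\nu}.
\]
This expression is bilinear in $\mathsf a$ and $\partial h$. Formula \eqref{ric} becomes
\begin{equation}\label{ric2}
\Ric(g)=\Div J(g^{-1},g)+O(|\Gamma|^2),
\end{equation}
where the last term is an $L^1_{loc}$ function.

Fix $(x_0,p_0)\in\cT$ and a chart at $x_0$. Let $\cG$ be a closed ball of symmetric matrices centered at $\sg_0=g(x_0)$, and let $\cP$ be a closed ball centered at $p_0$. Put $\Theta=\cG\times\cP$. We take the balls so small that, for all $\theta=(\sg,p)\in\Theta$, the matrix $\sg$ has the signature of $\sg_0$, and $\sg^{-1}(p,p)$ has the strict sign of $\sg_0^{-1}(p_0,p_0)$. Next take a closed ball $B$ centered at $x_0$ such that $3B$ lies in the chart and $g(3B)$ lies in the interior of $\cG$.

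We call $B\times\cP$, together with $\cG$, a \emph{box}. Let $\mathfrak M_A$ be the set of continuous $H^1$ maps $g:3B\to\cG$ with
\[
\|\partial g\|_{L^2(3B)}+|\Ric(g)|(3B)\leq A .
\]
For $\theta=(\sg,p)\in\Theta$ put
\[
u=u(\theta)=\sg^{-1}p,\qquad F_g(x,\theta)=\tfrac12\,\partial g_{\alpha\beta}(x)\,u^\alpha u^\beta .
\]
Thus $\bb_g(x,p)=(u(\theta),F_g(x,\theta))$ with $\theta=(g(x),p)$. In Sections 2 and 3, constants depend only on the box and on $A$.

\medskip
\noindent\textbf{2.2} \textit{The maximal function.}
We use three classical facts \cite{Ha,Stein}. The operator $\mathbf M$ is bounded on $L^2$. If $\varphi\in H^1_{loc}(\R^n)$ is continuous, then
\begin{equation}\label{haj}
|\varphi(x)-\varphi(y)|\leq C|x-y|\big(\mathbf M|\partial\varphi|(x)+\mathbf M|\partial\varphi|(y)\big)\qquad\text{for all }x,y .
\end{equation}
Finally, the kernels $\omega_k(x)=2^{nk}(1+2^k|x|)^{-n-1}$ satisfy $\|\omega_k\|_{L^1}\leq C$ and $\omega_k*|\varphi|\leq C\,\mathbf M\varphi$.

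\medskip
\noindent\textbf{2.3} \textit{Multipliers depending on a parameter.}

\begin{lemma}\label{sup}
Let $\mu_\theta(\xi)$ be matrix symbols, smooth in $\theta$, with $|\partial_\theta^\alpha\mu_\theta(\xi)|\leq\Lambda$ for $\theta\in\Theta$ and $|\alpha|\leq\dim\Theta+2$. If $\varphi\in L^2$ has compactly supported Fourier transform, then
\[
\Big\|\sup_{\theta\in\Theta}\big(|\mu_\theta(D)\varphi|+|\partial_\theta\mu_\theta(D)\varphi|\big)\Big\|_{L^2}\leq C\Lambda\|\varphi\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Apply the Sobolev embedding on $\Theta$ at each point $x$. It bounds the square of the supremum by $C\sum_\alpha\int_\Theta|\partial_\theta^\alpha\mu_\theta(D)\varphi(x)|^2d\theta$. Integrate in $x$ and use Plancherel's theorem.
\end{proof}

\section{Corrector operators for the gravitational force}

This section contains the only use of the Ricci bound. For $\theta=(\sg,p)\in\Theta$, define the constant coefficient operators
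\[
\Box_\sg=\sg^{\alpha\beta}\partial_\alpha\partial_\beta,\qquad
\mathcal L_\theta=\Box_\sg+\kappa D_u^2,\qquad \kappa=\frac{2}{|\sg(u,u)|},\qquad
\mathcal R_\sg h=\Div J(\sg^{-1},h).
\]
Take a $\sg$-orthonormal frame whose first vector is parallel to $u$. In it the symbol of $-\mathcal L_\theta$ is $\xi_0^2+|\xi'|^2$ in the Lorentzian case and $3\xi_0^2+|\xi'|^2$ in the Riemannian case. Since $\Theta$ is compact, $\mathcal L_\theta$ is elliptic uniformly in $\theta$.

For a symmetric tensor $h\in H^1(\R^n)$ put
\begin{align*}
\ell_\theta h&=2\sg^{\alpha\beta}u^\nu\partial_\alpha h_{\beta\nu}-D_u(\sg^{\alpha\beta}h_{\alpha\beta})+\kappa D_uh(u,u),\\
\Phi[h](\cdot,\theta)&=-\tfrac12\,\partial(1-\mathcal L_\theta)^{-1}\ell_\theta h,\\
G[h](\cdot,\theta)&=\tfrac12\,\partial(1-\mathcal L_\theta)^{-1}\big(h(u,u)+2(\mathcal R_\sg h)(u,u)\big).
\end{align*}

\begin{lemma}\label{split}
For every $\theta\in\Theta$,
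\begin{equation}\label{identity}
\tfrac12\,\partial h(u,u)=D_u\Phi[h]+G[h].
\end{equation}
The symbol of $h\mapsto\Phi[h]$ is $O(1)$ and that of $h\mapsto G[h]$ is $O(|\xi|)$. The same holds for each of their $\theta$-derivatives.
\end{lemma}

\begin{proof}
Contracting the definition of $J$ with $u^\mu u^\nu$ gives
\[
2(\mathcal R_\sg h)(u,u)=2\sg^{\alpha\beta}u^\nu D_u\partial_\alpha h_{\beta\nu}-\Box_\sg h(u,u)-D_u^2(\sg^{\alpha\beta}h_{\alpha\beta})
=D_u\ell_\theta h-\mathcal L_\theta h(u,u).
\]
Hence $(1-\mathcal L_\theta)h(u,u)=h(u,u)+2(\mathcal R_\sg h)(u,u)-D_u\ell_\theta h$. Applying $\frac12\partial(1-\mathcal L_\theta)^{-1}$ yields \eqref{identity}. The symbol bounds follow from uniform ellipticity, since $\ell_\theta$ has order one and $\mathcal R_\sg$ has order two.
\end{proof}

Fix $\chi\in C_c^\infty$, supported in $2B$ and equal to $1$ near $B$. The next lemma says that $G[\chi g]$ gains one derivative on each dyadic scale, provided the parameter $\sg$ is the value of $g$ at the point considered.

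\begin{lemma}\label{dyadic}
Let $g\in\mathfrak M_A$ and $h=\chi g$. There are nonnegative functions $m_0$ and $v_k$, $k\geq0$, with $\|m_0\|_{L^2}+\sup_k\|v_k\|_{L^1}\leq C$, such that for all $x,y\in B$ and $\theta=(\sg,p)\in\Theta$,
\begin{gather}
|g(x)-g(y)|\leq|x-y|\,(m_0(x)+m_0(y)),\label{glip}\\
2^k|\Delta_kG[h](x,\theta)|+\sup_{|x'-x|\leq2^{-k}}|\partial_x\Delta_kG[h](x',\theta)|
\leq v_k(x)+2^k|\sg-g(x)|\,m_0(x).\label{Gk}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step 1: localization.} Take a smooth cutoff $0\le\chi_1\le1$, supported in $3B$ and equal to $1$ on $2B$. Put $\bar g=\sg_0+\chi_1(g-\sg_0)$. It maps $\R^n$ into $\cG$ and equals $g$ on $\supp\chi$. Let
\[
m_0=C\,\mathbf M(|\partial\bar g|+|\partial h|)
\]
with $C$ large. By \eqref{haj}, inequality \eqref{glip} holds for $\bar g$ on all of $\R^n$.

The field $J(\bar g^{-1},h)$ is the sum of $\chi J(g^{-1},g)$ and a term that is bounded in $H^1$ and supported in $2B$. By \eqref{ric2}, $\sigma=\Div J(\bar g^{-1},h)$ is therefore a measure of mass at most $C$. By bilinearity,
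\begin{equation}\label{freeze}
\mathcal R_\sg h=\sigma+\Div J(\sg^{-1}-\bar g^{-1},h).
\end{equation}
For $x\in B$ and $y\in\R^n$ we have
\begin{equation}\label{Jbound}
|J(\sg^{-1}-\bar g^{-1},h)(y)|\leq C\big(|\sg-g(x)|+|x-y|(m_0(x)+m_0(y))\big)|\partial h(y)|.
\end{equation}

\textbf{Step 2: kernel estimate.} Let $K_{k,\theta}$ be the kernel of $\frac12\Delta_k\partial(1-\mathcal L_\theta)^{-1}$. This is a dyadic piece of a symbol of order $-1$, uniformly in $\theta$. Hence
\[
|\partial^jK_{k,\theta}(y)|\leq C\,2^{(j-1)k}\,2^{nk}(1+2^k|y|)^{-n-2},\qquad j=0,1,2 .
\]
The same bounds hold after a translation of length at most $2^{-k}$.

Insert \eqref{freeze} in the definition of $G[h]$, move the divergence onto the kernel, and use \eqref{Jbound}. The left side of \eqref{Gk} is then at most
\[
C\,\omega_k*\big(|h|+|\sigma|+m_0|\partial h|\big)(x)+C\big(m_0(x)+2^k|\sg-g(x)|\big)\,(\omega_k*|\partial h|)(x).
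\]
Since $\omega_k*|\partial h|\leq Cm_0$, we may take
\[
v_k=C\,\omega_k*(|h|+|\sigma|+m_0|\partial h|)+Cm_0^2
\]
and then enlarge $m_0$ by a constant factor. The $L^1$ bound on $v_k$ follows from the Cauchy--Schwarz inequality.
\end{proof}

We now collect what will be needed along two trajectories.

\begin{theorem}\label{corrector}
Let $0<\delta<1/2$, and let $N$ be the integer with $2^{-N}\leq\delta<2^{1-N}$. Let $g_1,g_2\in\mathfrak M_A$ satisfy $\|g_1-g_2\|_{L^2(3B)}\leq\delta^2$. There are smooth maps $\Phi_1,\Phi_2:\R^n\times\Theta\to\R^n$ and nonnegative Borel functions $m,w,v,r$ on $B$ with
\begin{equation}\label{norms}
\|m\|_{L^2}\leq C,\qquad\|w\|_{L^2}\leq C\delta,\qquad\|v\|_{L^1}\leq CN,\qquad\|r\|_{L^1}\leq C\delta,
\end{equation}
such that
\begin{equation}\label{A}
|\partial g_i(x)|+|\partial_x\Phi_i(x,\theta)|\leq m(x)\qquad\text{on }B\times\Theta .
\end{equation}
Moreover, let $(x_i,p_i)\in B\times\cP$ and $\theta_i=(g_i(x_i),p_i)$ for $i=1,2$, and put $G_i=F_{g_i}-D_u\Phi_i$. Then
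\begin{multline}\label{B}
|g_1(x_1)-g_2(x_2)|+|\Phi_1(x_1,\theta_1)-\Phi_2(x_2,\theta_1)|+|\partial_\theta\Phi_1(x_1,\theta_1)-\partial_\theta\Phi_2(x_2,\theta_1)|\\
\leq(m(x_1)+m(x_2))\,|x_1-x_2|+w(x_2),
\end{multline}
and
\begin{multline}\label{C}
|G_1(x_1,\theta_1)-G_2(x_2,\theta_1)|\\
\leq(v(x_1)+v(x_2))\,|x_1-x_2|+m(x_2)|\theta_1-\theta_2|+r(x_1)+r(x_2).
\end{multline}
\end{theorem}

\begin{proof}
\textbf{Step 1: the correctors.} Let $h_i=\chi g_i$. Choose $N'>N$ so large that
\[
R=\sum_{i=1,2}|\partial(1-S_{N'})h_i|\qquad\text{satisfies}\qquad\|R\|_{L^2}\leq\delta .
\]
Put
\[
\Phi_i=S_{N'}\Phi[h_i],\qquad G_i^{lo}=S_NG[h_i],\qquad G_i^{hi}=(S_{N'}-S_N)G[h_i].
\]
By \eqref{identity}, $|G_i-G_i^{lo}-G_i^{hi}|\leq CR$ on $B\times\Theta$.

By Lemmas \ref{sup} and \ref{split}, the function
\[
m_1=\sum_{i=1,2}\Big(|\partial g_i|\mathbf 1_B+\sup_\Theta\big(|\partial_x\Phi_i|+|\partial_x\partial_\theta\Phi_i|+|\partial_\theta G_i^{hi}|\big)\Big)
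\]
has $L^2$ norm at most $C$, independently of $N$ and $N'$. Let $m_0$ and $v_k$ be the sums of the functions that Lemma \ref{dyadic} provides for $g_1$ and $g_2$. Set
\begin{gather*}
m=C(m_0+m_1+\mathbf Mm_1),\\
w=|g_1-g_2|+\sup_\Theta\big(|\Phi_1-\Phi_2|+|\partial_\theta(\Phi_1-\Phi_2)|+|G_1^{lo}-G_2^{lo}|\big).
\end{gather*}
The same two lemmas, applied to $h_1-h_2$, give $\|w\|_{L^2(B)}\leq C2^N\delta^2\leq C\delta$. Inequality \eqref{A} is clear. Inequality \eqref{B} follows from \eqref{glip}, from \eqref{haj} applied at the fixed parameter $\theta_1$, and from the definition of $w$.

\textbf{Step 2: low frequencies.} Let $\ell=|x_1-x_2|$ and $k\leq N$. If $\ell\leq2^{-k}$, the gradient bound in \eqref{Gk} at the point $x_1$ gives
\[
|\Delta_kG[h_1](x_1,\theta_1)-\Delta_kG[h_1](x_2,\theta_1)|\leq\ell\,v_k(x_1).
\]
If $\ell>2^{-k}$, we estimate the two values separately. By \eqref{Gk} and \eqref{glip}, the difference is at most
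\[
2^{-k}(v_k(x_1)+v_k(x_2))+|g_1(x_1)-g_1(x_2)|\,m_0(x_2)\leq\ell\sum_{i=1,2}\big(v_k(x_i)+2m_0(x_i)^2\big).
\]
So, with $v=\sum_{k=0}^N(v_k+2m_0^2)$,
\[
|G_1^{lo}(x_1,\theta_1)-G_2^{lo}(x_2,\theta_1)|\leq\ell\,(v(x_1)+v(x_2))+w(x_2).
\]

\textbf{Step 3: high frequencies.} By \eqref{Gk}, $|G_i^{hi}(x_i,\theta_i)|\leq\sum_{k>N}2^{-k}v_k(x_i)$. Since $\Theta$ is convex,
\[
|G_2^{hi}(x_2,\theta_1)-G_2^{hi}(x_2,\theta_2)|\leq m(x_2)|\theta_1-\theta_2| .
\]
Thus \eqref{C} holds with $r=\sum_{k>N}2^{-k}v_k+w+CR$. The bounds on $v$ and $r$ in \eqref{norms} follow from Lemma \ref{dyadic}.
\end{proof}

\section{Regular families of geodesics and quantitative estimates}

We allow random initial points, random lifetimes and an error in the equation.

\begin{definition}\label{family}
Let $\cK\subset T^*M$ be compact and $L,T>0$. An \emph{$(L,T)$-regular family} in $\cK$ consists of a finite measure space $(\Omega,\PP)$, a measurable lifetime $\tau:\Omega\to[0,T]$, and absolutely continuous curves $Z(\cdot,\omega)=(X,P):[0,\tau(\omega)]\to\cK$, measurable in $\omega$. We require $|\dot X|\leq L$ and
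\begin{equation}\label{compress}
\PP\big(\tau\geq s,\ Z(s)\in E\big)\leq L\,\lambda(E)\qquad\text{for all $s\in[0,T]$ and all Borel sets $E$.}
\end{equation}
Its \emph{defect} with respect to $g$ is
\[
\dft_g(Z)=\Big(\EE\int_0^\tau|\dot Z-\bb_g(Z)|^2ds\Big)^{1/2}.
\]
A \emph{family of solutions with bounded compression} is a regular family with defect zero.
\end{definition}

By \eqref{compress}, the defect does not depend on the representative of $\partial g$. Regularity is preserved if we restrict $\Omega$, shorten $\tau$, or start from a later fixed time. For a family in a box and a function $\varphi\geq0$, \eqref{compress} gives
\begin{equation}\label{occupation}
\PP(\Omega)\le C,\qquad \EE\,\varphi(X(0))+\EE\int_0^\tau\varphi(X(s))\,ds\leq C\int_B\varphi\,dx .
\end{equation}

\begin{theorem}\label{quant}
Let $0<\delta<1/2$ and $g_1,g_2\in\mathfrak M_A$. Let $Z_1,Z_2$ be $(L,T)$-regular families in $B\times\cP$ with the same $(\Omega,\PP,\tau)$. Assume that
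\[
\|g_1-g_2\|_{L^2(3B)}\leq\delta^2,\qquad\dft_{g_i}(Z_i)\leq\delta,\qquad|Z_1(0)-Z_2(0)|\leq\delta .
\]
Then
\begin{equation}\label{mainest}
\PP\Big(\sup_{0\leq s\leq\tau}|Z_1(s)-Z_2(s)|>\delta^{1/9}\Big)\leq\frac{C}{|\log\delta|^{1/2}},
\end{equation}
where $C$ depends only on the box and on $A,L,T$.
\end{theorem}

\begin{proof}
We may assume that $\delta$ is small, since $\PP(\Omega)\leq C$. Take $N,\Phi_i,G_i,m,w,v,r$ from Theorem \ref{corrector}.

\textbf{Step 1: the corrected difference.} Put
\begin{gather*}
\theta_i=(g_i(X_i),P_i),\qquad u_i=u(\theta_i),\qquad e=\sum_{i=1,2}|\dot Z_i-\bb_{g_i}(Z_i)|,\\
a=1+m(X_1)+m(X_2)+e,\qquad\rho=w(X_2)+e,\\
\bar v=v(X_1)+v(X_2),\qquad\bar r=r(X_1)+r(X_2).
\end{gather*}
By \eqref{norms} and \eqref{occupation},
\begin{equation}\label{moments}
\EE\int_0^\tau\Big(a^2+\frac{\rho^2}{\delta^2}+\frac{\bar v}{N}+\frac{\bar r}{\delta}\Big)ds\leq C .
\end{equation}

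The mollifications $g_1^\epsilon$ of $g_1$ satisfy $|g_1^\epsilon(X_1(t))-g_1^\epsilon(X_1(s))|\leq L\int_s^t|\partial g_1^\epsilon|(X_1)$. They converge to $g_1$ uniformly on $B$, and $\partial g_1^\epsilon(X_1)\to\partial g_1(X_1)$ in $L^2(ds\,d\PP)$ by \eqref{occupation}. So the same inequality holds for $g_1$ along almost every curve. Using the equation for $P_1$ as well, we see that $\theta_1$ is absolutely continuous and
\begin{equation}\label{thetadot}
|\dot\theta_1|+|\dot P_2|\leq Ca .
\end{equation}

Define the absolutely continuous quantities
\[
Y=X_1-X_2,\qquad W=P_1-P_2-\Phi_1(X_1,\theta_1)+\Phi_2(X_2,\theta_1).
\]
By \eqref{B},
\begin{equation}\label{thetadiff}
|\theta_1-\theta_2|\leq C(|W|+a|Y|+w(X_2)).
\end{equation}
Since $|\dot Y|\leq|u_1-u_2|+e$, it follows that
\begin{equation}\label{Ydot}
|\dot Y|\leq C(|W|+a|Y|+\rho).
\end{equation}

\textbf{Step 2: the derivative of $W$.} The equations and \eqref{A} give, for $i=1,2$,
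\[
\dot X_i=u_1+O(|\theta_1-\theta_2|+e),\qquad
\dot P_i=F_{g_i}(X_i,\theta_1)+O(a|\theta_1-\theta_2|+e).
\]
By the chain rule and \eqref{A},
\[
\frac{d}{ds}\Phi_i(X_i,\theta_1)=(D_{u_1}\Phi_i)(X_i,\theta_1)+\partial_\theta\Phi_i(X_i,\theta_1)\,\dot\theta_1+O(a|\theta_1-\theta_2|+ae).
\]
Recall that $F_{g_i}-D_u\Phi_i=G_i$. Subtracting, we obtain
\begin{align*}
\dot W={}&G_1(X_1,\theta_1)-G_2(X_2,\theta_1)\\
&-\big[\partial_\theta\Phi_1(X_1,\theta_1)-\partial_\theta\Phi_2(X_2,\theta_1)\big]\dot\theta_1+O(a|\theta_1-\theta_2|+ae).
\end{align*}
We estimate the first line by \eqref{C}. By \eqref{B} and \eqref{thetadot}, the term containing $\dot\theta_1$ is at most $Ca(a|Y|+w(X_2))$. Together with \eqref{thetadiff}, this gives
\begin{equation}\label{Wdot}
|\dot W|\leq C\big(a|W|+(a^2+\bar v)|Y|+a\rho+\bar r\big).
\end{equation}

\textbf{Step 3: the anisotropic logarithm.} For $\gamma\geq1$ let
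\[
\cD=(\delta^2+\gamma|Y|^2+|W|^2)^{1/2}.
\]
Then $|W|\leq\cD$, $|Y|\leq\gamma^{-1/2}\cD$ and $\delta\leq\cD$. By \eqref{Ydot} and \eqref{Wdot},
\[
\Big|\frac{d}{ds}\log\cD\Big|\leq\frac{\gamma^{1/2}|\dot Y|+|\dot W|}{\cD}
\leq C\Big(\gamma^{1/2}+a+\frac{a^2+\bar v}{\gamma^{1/2}}+\frac{(\gamma^{1/2}+a)\rho+\bar r}{\delta}\Big).
\]
At $s=0$, \eqref{B} and the assumption on the initial points give
\[
\log\frac{\cD(0)}{\delta}\leq C\Big(\gamma^{1/2}+m(X_1(0))+m(X_2(0))+\frac{w(X_2(0))}{\delta}\Big).
\]
We integrate and use \eqref{norms}, \eqref{occupation}, \eqref{moments} and the Cauchy--Schwarz inequality:
\[
\EE\sup_{s\leq\tau}\log\frac{\cD(s)}{\delta}\leq C\big(\gamma^{1/2}+N\gamma^{-1/2}\big).
\]
Take $\gamma=N$. Since $N\sim|\log\delta|$, Chebyshev's inequality yields
\begin{equation}\label{Dsmall}
\PP\Big(\sup_{s\leq\tau}\cD>\delta^{1/2}\Big)\leq C|\log\delta|^{-1/2}.
\end{equation}

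\textbf{Step 4: the momenta.} Let $Q=\int_0^\tau(a^2+\rho^2/\delta^2)\,ds$. By \eqref{moments}, $\PP(Q>\delta^{-1/4})\leq C\delta^{1/4}$. Discard this set and the set in \eqref{Dsmall}. On the remainder, $|Y|+|W|\leq2\delta^{1/2}$. So \eqref{thetadiff} and \eqref{thetadot} give
\[
\|P_1-P_2\|_{L^2(0,\tau)}\leq C\delta^{1/2}Q^{1/2},\qquad\|\dot P_1-\dot P_2\|_{L^2(0,\tau)}\leq CQ^{1/2}.
\]
Integrating $\frac{d}{ds}|P_1-P_2|^2$, we find
\[
\sup_{s\le\tau}|P_1-P_2|^2\leq\delta^2+C\delta^{1/2}Q\leq C\delta^{1/4}.
\]
Hence $|Z_1-Z_2|\leq C\delta^{1/8}\leq\delta^{1/9}$ on the remainder, which proves \eqref{mainest}.
\end{proof}

Estimate \eqref{rate} is the case $\delta=\varepsilon^{1/2}$, applied to the two flows stopped when one of them leaves the box. The next statement removes the restriction to a single box.

\begin{proposition}\label{global}
Let $g$ be admissible and $\cK\subset\cT$ compact. Let $g_j$ and $g_j'$ converge to $g$ locally uniformly, and let both satisfy the bounds (b) of the Main Theorem. For each $j$, let $Z_j,Z_j'$ be $(L,T)$-regular families in $\cK$ with the same $(\Omega_j,\PP_j,\tau_j)$. Assume that
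\[
Z_j(0)=Z_j'(0),\qquad\dft_{g_j}(Z_j)+\dft_{g_j'}(Z_j')\to0 .
\]
Then $\PP_j\big(\sup_{s\leq\tau_j}\dist(Z_j,Z_j')>\epsilon\big)\to0$ for every $\epsilon>0$.
\end{proposition}

\begin{proof}
Cover $\cK$ by the interiors of finitely many boxes. There is $A$ such that, for large $j$, both $g_j$ and $g_j'$ belong to the class $\mathfrak M_A$ of each box. Choose $r_0>0$ such that every ball of radius $r_0$ centered in $\cK$ lies in one of the boxes.

By \eqref{compress}, $\EE_j\int_0^{\tau_j}(|\dot Z_j|^2+|\dot Z_j'|^2)\,ds\leq C$. Fix $\Lambda$ and discard the set, of measure at most $C/\Lambda$, where this time integral exceeds $\Lambda$. Choose $k$ with $(\Lambda T/k)^{1/2}<r_0/2$, and put $s_l=lT/k$. Each remaining curve moves by less than $r_0/2$ during $[s_l,s_{l+1}]$.

We show by induction on $l$ that the supremum of $\dist(Z_j,Z_j')$ over $[0,s_l\wedge\tau_j]$ tends to zero in measure on the remaining set. This is trivial for $l=0$. Assume it for $l$, and fix a small $\delta$. Outside a set whose measure tends to zero, the curves alive at time $s_l$ are then so close that both stay in one box during $[s_l,s_{l+1}\wedge\tau_j]$, and their coordinates at time $s_l$ differ by at most $\delta$.

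Split the set according to this box and apply Theorem \ref{quant} to each part. For large $j$, the distance on this interval is at most $C\delta^{1/9}$ outside a set of measure $C|\log\delta|^{-1/2}$. Letting $\delta\to0$ completes the induction. Finally let $\Lambda\to\infty$.
\end{proof}

\section{Well posedness of the geodesic flow and of the Vlasov equation}

\noindent\textbf{5.1} \textit{The geodesic flow.}

\begin{proof}[Proof of the Main Theorem]
The map $(x,p)\mapsto(x,-p)$ reverses the direction of \eqref{ode} and preserves $\lambda$. So in Steps 1, 2 and 3 it is enough to treat $s\geq0$.

\textbf{Step 1: construction.} By mollification and a partition of unity, choose smooth metrics $g_j$, with the signature of $g$, that converge to $g$ locally uniformly and in $H^1_{loc}$. Then $\bb_{g_j}\to\bb_g$ in $L^2_{loc}$. Let $Z^j$ be their classical flows.

Exhaust $\cT$ by compact sets $\cK_l\subset\operatorname{int}\cK_{l+1}$. For $z\in\cK_l$, let $\tau_j^l(z)$ be the largest $s\leq l$ such that $Z^j([0,s],z)\subset\cK_l$. Put $\tau_j^l=0$ off $\cK_l$. For fixed $l$, the stopped flows are regular families on $(\cK_l,\lambda)$ with uniform constants, and their defects with respect to $g$ tend to zero. Proposition \ref{global}, with both sequences of metrics equal to $g$, shows that
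\[
\sup_{s\leq\tau_i^l\wedge\tau_j^l}\dist(Z^i_s,Z^j_s)\to0\quad\text{in measure on $\cK_l$ as }i,j\to\infty .
\]
Pass to a subsequence, using a diagonal argument, the Borel--Cantelli lemma and Fatou's lemma. For every $l$ and a.e.\ $z\in\cK_l$ we then have
\begin{equation}\label{summable}
\sum_j\ \sup_{s\leq\tau_j^l\wedge\tau_{j+1}^l}\dist(Z^j_s(z),Z^{j+1}_s(z))<\infty,\qquad
\liminf_{j}\int_0^{\tau_j^l}|\dot Z^j(s,z)|^2ds<\infty .
\end{equation}

Put $s^+(z)=\sup_l\limsup_j\tau_j^l(z)$, and let $S<s^+(z)$. For some $l$ there are arbitrarily large $j_0$ with $\tau_{j_0}^l(z)>S$. Take one so large that the tail from $j_0$ of the series in \eqref{summable}, at level $l+1$, is less than $\dist(\cK_l,\cK_{l+1}^c)$. By induction on $j\geq j_0$, the curves $Z^j(\cdot,z)$ stay in $\cK_{l+1}$ on $[0,S]$, and they converge uniformly there. This defines $Z(\cdot,z)$ on $[0,s^+(z))$.

\textbf{Step 2: proof of (i).} The Hamiltonian of $g_j$ is constant along $Z^j$, so $\cH$ is constant along $Z$. In particular, an orbit that is relatively compact in $T^*M$ is relatively compact in $\cT$.

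Suppose that $s^+=s^+(z)<\infty$ and that $\{z\}\cup Z([0,s^+),z)\subset\cK_l$ for some $l>s^+$. This includes the case $s^+=0$. By \eqref{summable}, the energy $\int_0^{\tau_j^{l+2}}|\dot Z^j|^2$ is at most some $\Lambda$ for infinitely many $j$. These curves need a time at least $\eta=\dist(\cK_{l+1},\cK_{l+2}^c)^2/\Lambda$ to go from $\cK_{l+1}$ to the boundary of $\cK_{l+2}$. If $S<s^+$ or $S=0$, they lie in $\cK_{l+1}$ on $[0,S]$ for large $j$. Hence $s^+\geq\min(s^++\eta,l+2)$, which is absurd. So $s^+>0$ a.e., and the last assertion of (i) holds.

Fatou's lemma and the classical Liouville theorem give
\begin{equation}\label{sub}
\int_{\cT_s}\varphi(Z_s)\,d\lambda\leq\int\varphi\,d\lambda
\end{equation}
for continuous $\varphi\geq0$, and hence for Borel $\varphi\geq0$.

For $\psi\in C_c^\infty(\cT)$ we have $\psi(Z^j_s)-\psi=\int_0^s(\bb_{g_j}\cdot\nabla\psi)(Z^j_t)\,dt$, and $\bb_{g_j}\cdot\nabla\psi\to\bb_g\cdot\nabla\psi$ in $L^1$. Approximate the latter function in $L^1$ by continuous functions. By \eqref{sub} and its analogue for $Z^j$, the integrands converge in $L^1([0,S]\times E)$ for every $E\subset\cT_S$ of finite measure. So the identity holds for $Z$ and $\bb_g$. Using a countable family of $\psi$ that contains local coordinates near every point, we conclude that $Z$ solves \eqref{ode}.

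\textbf{Step 3: proof of (iii).} Let $Z'$ be a regular family in a compact set $\cK\subset\cT$, with lifetime $\tau$ and defect zero. Let $\cK'\subset\cT$ be a compact neighborhood of $\cK$. Stop $Z''(s)=Z(s,Z'(0))$ at $\tau$ or when it reaches $\partial\cK'$, whichever comes first. By (i), it is defined up to that time. By \eqref{sub}, it is a regular family with defect zero.

Proposition \ref{global}, applied to constant sequences, gives $Z'=Z''$ up to the stopping time. Since $Z'$ stays in $\cK$, the stopping time equals $\tau$.

\textbf{Step 4: proof of (ii).} Fix $t$ and consider the curves $s\mapsto Z(t+s,z)$ for $z\in\cT_t$. When stopped on leaving compact sets, they form regular families in both time directions, by \eqref{sub}. By (iii), $I_z-t\subset I_{Z_t(z)}$ and $Z(s,Z_t(z))=Z(t+s,z)$ for a.e.\ $z$. The two intervals coincide by (i).

In particular, $Z_t$ and $Z_{-t}$ are inverse to each other up to null sets. For $E\subset\cT_{-t}$, two applications of \eqref{sub} give
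\[
\lambda(Z_t^{-1}E)\leq\lambda(E)\leq\lambda\big(Z_{-t}^{-1}(Z_t^{-1}E)\big)\leq\lambda(Z_t^{-1}E),
\]
so $Z_t$ preserves $\lambda$.

\textbf{Step 5: proof of (iv).} After removing a set of small measure from $E$, we may assume that $Z([0,S]\times E)$ lies in a compact set $\cK\subset\cT$. Let $\cK'\subset\cT$ be a compact neighborhood of $\cK$. For large $j$, it also lies in the set $\cT$ associated with $g_j$. Stop $Z^j$ and $Z$ at time $S$ or when $Z^j$ reaches $\partial\cK'$.

In case (a), $\dft_g(Z^j)\leq S^{1/2}\|\bb_{g_j}-\bb_g\|_{L^2(\cK')}\to0$. In case (b), $\dft_{g_j}(Z^j)=0$. Proposition \ref{global} applies in both cases, so the stopped curves approach each other uniformly, in measure. Whenever their distance stays below $\dist(\cK,\partial\cK')$, the stopping time is $S$. This proves (iv).
\end{proof}

In case (b), the admissibility of the limiting metric is automatic. Indeed, by \eqref{ric2} the measures $\Div J(g_j^{-1},g_j)$ have locally bounded mass, and they converge in distributions to $\Div J(g^{-1},g)$.

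\medskip
\noindent\textbf{5.2} \textit{The Vlasov equation.}

\begin{proof}[Proof of Proposition \ref{vlasovprop}]
\textbf{Step 1: solutions are invariant.} Let $f$ solve \eqref{vlasov}, and let $U\Subset\cT$ be a ball in canonical coordinates. Constants are solutions because $\bb_g$ is Hamiltonian. So we may assume that $1\leq f\leq C_0$ near $\overline U$. With a mollifier $\varrho_\epsilon$ on $\R^{2n}$, put
\[
f_\epsilon=f*\varrho_\epsilon,\qquad\bb^\epsilon=\frac{(f\bb_g)*\varrho_\epsilon}{f_\epsilon}.
\]
Near $\overline U$ the field $\bb^\epsilon$ is smooth, its $x$-component is uniformly bounded, and $\Div(f_\epsilon\bb^\epsilon)=0$. Its flow $Z^\epsilon$, stopped on leaving $U$, is therefore a regular family on $(U,\lambda)$ with uniform constants. Since $\bb^\epsilon\to\bb_g$ in $L^2(U)$, its defect tends to zero.

Fix $s>0$ and let $U_s=\{z:Z([0,s],z)\subset U\}$. As in Step 5 above, $Z^\epsilon_s\to Z_s$ in measure on $U_s$. The flow $Z^\epsilon$ preserves $f_\epsilon\lambda$, so in the limit
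\[
\int_{U_s}\varphi(Z_s)\,f\,d\lambda\leq\int\varphi f\,d\lambda\qquad\text{for }0\leq\varphi\in C_c(U).
\]
By (ii), this means that $f\leq f\circ Z_s$ a.e.\ on $U_s$. The same argument for $2C_0-f$ gives equality.

Now cover $\cT$ by countably many such balls. For a.e.\ $z\in\cT_s$ and $k$ large, the orbit stays in a single ball on each interval $[ls/k,(l+1)s/k]$, $0\le l<k$. By (ii), $f\circ Z_s=f$ a.e.\ on $\cT_s$, and the same follows for $-s$.

\textbf{Step 2: invariant functions are solutions.} Let $\psi\in C_c^\infty(\cT)$ and $0<s\leq1$. By \eqref{sub}, $\bb_g\cdot\nabla\psi$ is integrable along almost every orbit over $I_z\cap[0,1]$. If the orbit ends before time $1$, then $\psi(Z_t)$ has a limit at the endpoint, and this limit is zero by (i). Hence, almost everywhere,
\[
\mathbf 1_{\cT_s}\psi(Z_s)-\psi=\int_0^s\mathbf 1_{\cT_t}(\bb_g\cdot\nabla\psi)(Z_t)\,dt .
\]
Multiply by $f$ and integrate. By invariance and (ii),
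\begin{equation}\label{last}
-\int_{\cT\setminus\cT_{-s}}f\psi\,d\lambda=\int_0^s\int_{\cT_{-t}}f\,\bb_g\cdot\nabla\psi\,d\lambda\,dt .
\end{equation}

Let $\cK'\subset\cT$ be a compact neighborhood of $\supp\psi$. An orbit starting in $\supp\psi\setminus\cT_{-s}$ reaches $\partial\cK'$ within backward time $s$. Its energy $\int|\dot Z|^2$ up to that moment is at least $c/s$. By \eqref{sub}, the integral of this energy over all such orbits is at most $s\|\bb_g\|_{L^2(\cK')}^2$. So the left side of \eqref{last} is $O(s^2)$. Dividing by $s$ and letting $s\to0$ gives $\int f\,\bb_g\cdot\nabla\psi\,d\lambda=0$.

The last assertion of the proposition follows because $\beta(f)$ is invariant whenever $f$ is.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{examples}]
1. Consider the plane wave in Rosen coordinates,
\[
g=-2\,dy^0dy^1+a(y^0)^2(dy^2)^2+b(y^0)^2(dy^3)^2,\qquad a=\Lambda e^{\beta},\quad b=\Lambda e^{-\beta}.
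\]
The only Ricci component that can be nonzero is
\[
\Ric_{00}=-\frac{a''}{a}-\frac{b''}{b}=-2\Big(\frac{\Lambda''}{\Lambda}+\beta'^2\Big),
\]
and $R_{0202}=\pm aa''$, the sign depending on conventions. By approximation, these formulas remain valid for $\beta\in H^1$ and positive $\Lambda\in W^{2,1}$.

Given any $\beta\in H^1(\R)$, solve $\Lambda''=-\beta'^2\Lambda$ with $\Lambda(0)=1$ and $\Lambda'(0)=0$. Near $y^0=0$ this gives a weak vacuum metric. We have $a''/a-\beta''\in L^1_{loc}$. So if $\beta'$ is not of bounded variation near $0$, then $\partial g\notin BV_{loc}$ and $R_{0202}$ is not a measure.

2. This example is of the type found in \cite{HW}. On $\R^3$ let
\[
g=-dt^2+\Lambda(y)(dx^2+dy^2),\qquad\Lambda(y)=1+|y|^{3/2}.
\]
Then $\Ric=-\frac12(\log\Lambda)''(dx^2+dy^2)$ is locally integrable, so $g$ is admissible. Start at the origin with the timelike covector $(p_t,p_x,p_y)=(2,1,0)$. One solution of \eqref{ode} has $y\equiv p_y\equiv0$.

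For another, let $y(s)$ be the solution of $\dot y=y^{3/4}/\Lambda(y)$ that vanishes at $s=0$ and is positive for $s>0$. Put $p_y=y^{3/4}$, so that $p_x^2+p_y^2=\Lambda$. Then
\[
\dot p_y=\frac{3y^{1/2}}{4\Lambda}=\frac{(p_x^2+p_y^2)\Lambda'}{2\Lambda^2},
\]
which is the equation for $p_y$ in \eqref{ode}. The components $t$ and $x$ follow by integration.
\end{proof}

\end{document}
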